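\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\hg}{\hat g}
\newcommand{\V}{(V,o)}
\newcommand{\Fl}[1]{\lfloor #1\rfloor}
\newcommand{\Ce}[1]{\lceil #1\rceil}
\newcommand{\Ht}[1]{\langle #1\rangle}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Di}{Div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Brieskorn singularities of maximal geometric genus]{Brieskorn complete intersection surface singularities of maximal geometric genus}
\author{Claude}
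\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S25; Secondary 14J17, 14H51, 14B05}
\keywords{Surface singularities, Brieskorn complete intersections, geometric genus, maximal ideal cycles, special divisors}

\begin{abstract}
Okuma proved that a Brieskorn complete intersection surface singularity whose central curve has genus at most one has the largest geometric genus allowed by its resolution graph. We determine all Brieskorn complete intersections with this property, in every genus and embedding dimension. For all of them the maximal ideal cycle is the fundamental cycle. We also compute the largest geometric genus for the graph of every Brieskorn hypersurface, and for the graph of a Brieskorn complete intersection whenever two exponents are even or the genus exceeds a fixed multiple of the embedding dimension.
\end{abstract}

\maketitle

\section{Introduction}

The geometric genus $p_g$ of a normal complex surface singularity is not determined by the resolution graph $\Gamma$, but it is bounded in terms of $\Gamma$. Write $p_g(\Gamma)$ for its largest value. Let
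\[
V=\{x\in\C^m \mid q_{j1}x_1^{a_1}+\dots+q_{jm}x_m^{a_m}=0,\ j=3,\dots,m\}
\qquad (a_i\ge2)
\]
be a Brieskorn complete intersection (BCI) with an isolated singularity at the origin $o$. Its graph $\Gamma=\Gamma(a_1,\dots,a_m)$ is star-shaped, and we denote by $g$ the genus of the central curve. We consider the following problem.

\begin{prob}
For which exponents is $p_g\V=p_g(\Gamma)$? What is $p_g(\Gamma)$ for the other exponents?
\end{prob}

For rational homology sphere links, topological upper bounds for $p_g$ and their sharpness are studied in \cite{Nem,NS,NO}. The closest earlier work is \cite{Ok}. There Okuma proves that $g\le1$ implies $p_g\V=p_g(\Gamma)$ and $M_X=Z_X$, where $M_X$ and $Z_X$ are the maximal ideal cycle and the fundamental cycle on the minimal good resolution $X$ \cite[Theorem 1.2]{Ok}. He shows that both equalities fail for the exponents $(2,3,3,4)$, where $g=2$. He also observes that Clifford's theorem gives an upper bound for $p_g(\Gamma)$, which we denote by $P(\Gamma)$ (see \eqref{eq:P}), and that it is attained for the graphs of ``hyperelliptic type'' \cite[Example 2.8]{Ok}. The computation of $p_g(\Gamma)$ for BCI graphs is left open in \cite[Problem 2.9]{Ok}.

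To state our results, let $\ell=\lcm\{a_1,\dots,a_m\}$ and $\ell_i=\lcm\{a_j\mid j\ne i\}$, and put
\begin{gather*}
\alpha_i=\ell/\ell_i,\quad \alpha=\prod\alpha_i,\quad b_i=a_i/\alpha_i,\quad L=\lcm\{b_1,\dots,b_m\},\quad w_i=L/b_i,\\
\delta=\frac{b_1\cdots b_m}{L^2},\quad \kappa=(m-2)L-\sum w_i,\quad \hg_i=\delta w_i,\quad \rho_i=\frac{\Fl{\alpha_i/2}}{\alpha_i}.
\end{gather*}
Then $2g-2=\delta\kappa$, and $\Gamma$ has $\hg_i$ arms of determinant $\alpha_i$ whenever $\alpha_i>1$. The \emph{core} is the unordered list of those $b_i$ which exceed $1$. We call an index $i$ \emph{obstructed} if $\alpha_i>1$, $\hg_i$ is odd, and $\hg_i<2g$. We number the variables so that the obstructed indices are $1,\dots,t$ and $\rho_1\le\dots\le\rho_t$. In other words, their odd $\alpha_i$ come in increasing order, followed by the even one if there is one.

\begin{thm}\label{t:A}
A BCI surface singularity satisfies $p_g\V=p_g(\Gamma)$ if and only if $g\le1$ or it appears in Table \ref{tab:A}. Moreover, $p_g\V=p_g(\Gamma)$ implies $M_X=Z_X$.
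\end{thm}

\begin{table}[htb]
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{lcl}
\hline\hline
\text{core} & g & \text{condition}\\
\hline
(2,r,2r),\ r\ge5\text{ odd} & (r-1)/2 & \text{none}\\
(2,2r,2r),\ r\ge3 & r-1 & \text{none}\\
(4,4,4),\ (3,6,6) & 3,\ 4 & \text{none}\\
(2,2,2,2,2),\ (5,5,5) & 5,\ 6 & \text{none}\\
\hline
(3,4,12),\ (3,9,9) & 3,\ 7 & t\ge2\\
(3,5,15),\ (3,3,3,3) & 4,\ 10 & t\ge3\\
(3,7,21) & 6 & t=3,\text{ and }\alpha_1\ge7\text{ or }(\alpha_1=5,\ \alpha_2\ge17)\\
\hline\hline
\end{array}
\]
\caption{\label{tab:A}BCI singularities with $g\ge2$ and $p_g=p_g(\Gamma)$}
\end{table}

For the second question, choose $r_i\in\{0,\dots,\alpha_i-1\}$ uniformly and independently. Let $Y$ be the number of odd integers among $r_1,\dots,r_{t-1}$, and $Y_k$ the least integer $\ge Y$ with the parity of $k$. Writing $\E$ for the mean, put
\[
\Lambda_H=\sum_{k=0}^{\kappa}\E\,\min\bigl\{\Fl{Y_k/2},\ \Fl{\delta\min\{k,\kappa-k\}/2}+1\bigr\}.
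\]
If $t\ge1$, then $\delta$ is odd and $N:=\kappa/2$ is an integer. For small $t$ we have
\begin{equation}\label{eq:LH}
\Lambda_H=\begin{cases}
0 & (t\le1),\\
(N+1)\rho_1<(N+1)/2 & (t=2),\\
(N+1)(\rho_1+\rho_2)-\rho_1\rho_2<N+3/4 & (t=3).
\end{cases}
\end{equation}
The eight cores in Table \ref{tab:nu} are called \emph{exceptional}. The table attaches a number $\nu$ to each of them; for all other cores we set $\nu=\infty$.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{lccc|lccc}
\hline\hline
\text{core}&\delta&\kappa&\nu&\text{core}&\delta&\kappa&\nu\\
\hline
(3,6,6)&3&2&0&(2,3,3,6)&3&4&1\\
(5,5,5)&5&2&0&(3,3,3,3)&9&2&1\\
(3,4,12)&1&4&1&(3,5,15)&1&6&2\\
(3,9,9)&3&4&1&(3,7,21)&1&10&5\\
\hline\hline
\end{array}
\]
\caption{\label{tab:nu}Exceptional cores}
\end{table}

\begin{thm}\label{t:B}
There is an absolute constant $c$ such that, for $g\ge2$, the formula
\[
p_g(\Gamma)=P(\Gamma)-\alpha\min\{\Lambda_H,\nu\}
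\]
holds in each of the following cases:
\begin{enumerate}
\item $t\le2$;
\item $t=3$ and the core is not $(3,3,5,5)$;
\item $g\ge ct$.
\end{enumerate}
In particular, it holds if $m=3$, if at least two exponents are even, or if $g\ge cm$.
\end{thm}

The linear bound in (3) has the right order, since the formula fails for infinitely many graphs with $t=g+1$ (Example \ref{e:fail}). We do not compute $c$, and we do not determine $p_g(\Gamma)$ in general outside (1)--(3). Theorem \ref{t:A} has no such restriction, and its proof does not use (3). We also answer the question in \cite[Problem 2.10]{Ok}: for some BCI graphs, no singularity with a hyperelliptic central curve attains $p_g(\Gamma)$ (Example \ref{e:quintic}).

In Section \ref{s:pre} we reduce the problem to minimizing an average of defects in Clifford's inequality. In Section \ref{s:BCI} we compute this average for a BCI and compare it with the averages for cyclic covers. Section \ref{s:max} contains the lower bounds and the proofs of the two theorems. Section \ref{s:ex} gives examples.

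\section{Preliminaries}\label{s:pre}

\subsection{Brieskorn graphs}

Put $\hg=\delta L$, $e_i=\ell/a_i$ and $S=\{i\mid\alpha_i>1\}$, and let $\mu$ be the number of entries of the core. For a prime $p$, the $p$-adic valuations of the $b_i$ arise from those of the $a_i$ by lowering the largest to the second largest. It follows that the $\alpha_i$ are pairwise coprime and that
\[
\ell=\alpha L,\qquad e_i=w_i\alpha/\alpha_i,\qquad \gcd(\alpha_i,e_i)=1.
\]
It also follows that each prime power dividing $L$ divides at least two of the $b_i$, so $\delta\in\Z$. If $p\mid L$ and $p\nmid\delta$, then $p$ divides exactly two of the $b_i$, and $p\mid w_i$ for all other $i$. In particular $t\le2$ if $L$ is even, that is, if at least two exponents are even.

For $i\in S$ define $0<\beta_i<\alpha_i$ by $e_i\beta_i\equiv-1\pmod{\alpha_i}$. A \emph{Pinkham--Demazure divisor} for $\Gamma$ is a $\mathbb Q$-divisor
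\[
D=Q-\sum_{i\in S}\frac{\beta_i}{\alpha_i}B_i,\qquad \deg D=\delta/\alpha,
\]
on a smooth projective curve $C$ of genus $g$, where $Q$ is integral and the $B_i$ are disjoint reduced divisors of degrees $\hg_i$. Put $D_n=\Fl{nD}$. We use the following known results; see also \cite[\S\S2.2, 2.3, 3.1]{Ok}.

\begin{thm}\label{t:known}
\begin{enumerate}
\item \textup{(\cite{Pin}, with the Seifert invariants from \cite{MO})} For each such $D$, the ring $R(C,D)=\bigoplus_{n\ge0}H^0(D_n)$ defines a normal singularity with graph $\Gamma$, central curve $C$ and $p_g=\sum_{n\ge0}h^1(D_n)$. The coordinate ring of $V$, graded by $\deg x_i=e_i$, is of this form.
\item \textup{(\cite[\S6]{TW})} The geometric genus of any normal singularity with graph $\Gamma$ and central curve $C$ is at most that of $R(C,D)$ for some such $D$.
\item \textup{(\cite{KN,MO})} The BCI satisfies $M_X=Z_X$ if and only if $\min_i e_i\le\alpha$.
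\end{enumerate}
\end{thm}

For $g\le1$, Theorem \ref{t:A} is \cite[Theorem 1.2]{Ok}. \emph{From now on we assume $g\ge2$.} Since $\kappa/L=\mu-2-\sum_{b_i>1}1/b_i$, this forces $\mu\ge3$.

\begin{lem}\label{l:arith}
\begin{enumerate}
\item If $\mu=3$, then no index with $b_i=1$ is obstructed, so $t\le3$.
\item If $L$ is odd, $\mu\ge4$, and the core is neither $(3,3,3,3)$ nor $(3,3,5,5)$, then $\kappa\ge\frac{46}{45}L$.
\item If $L$ is odd and the core is not $(3,3,5,5)$, then $\hg_i\le2g-3$ for $i\le t$.
\item If $t=2$ and the core is not exceptional, then $(\delta,\kappa)$ is none of $(1,4)$, $(3,2)$, $(3,4)$, $(5,2)$.
\item If $L$ is odd and the core is not exceptional, then $N\ge6$ for $\delta=1$, $N\ge4$ for $\delta=3$, and $N\ge2$ for $\delta\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\mu=3$, the three numbers $w_i$ of the core, say $w\le w'\le w''$, are pairwise coprime. The core is $(\delta ww',\delta ww'',\delta w'w'')$, and $\kappa=\delta ww'w''-w-w'-w''$. Hence $\hg\ge\delta\kappa+3>2g$, which gives (1).

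(2) For $\mu\ge5$ we have $\kappa/L\ge2\mu/3-2\ge4/3$. Let $\mu=4$. Three entries equal to $3$ force the fourth to be $3$, and $(3,3,5,7)$ is not a core. So the sum of the reciprocals is at most $\frac23+\frac15+\frac19=\frac{44}{45}$.

(3) If $\hg_i=2g-1$, then $\delta=1$ and $w_i=\kappa+1$. By (2), $\mu=3$. Then $w_i+w+w'+w''=L+1$, whereas the left side is at most $(\frac23+\frac15+\frac1{15})L$.

(4), (5) Here $\delta$ is odd. Let $\mu=3$. If $\delta=1$, then either $\kappa\ge20$, or $w=1$ and $\kappa=(w'-1)(w''-1)-2$. If $\delta\ge3$, then either $\kappa\ge12$, or $w=w'=1$ and $\kappa=(\delta-1)w''-2$. The values excluded in (4) and (5) therefore occur only for exceptional cores and for $(2,7,14)$, which has $t\le1$.

Let $\mu\ge4$ with $L$ odd. The core $(3,3,5,5)$ has $\kappa=14$, and the other non-exceptional cores have $\kappa>L\ge3$. If $\delta\le5$, then $L$ is not a prime power, so $L\ge15$. This proves both claims for odd $L$.

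Finally let $\mu\ge4$, $L$ even and $\kappa\le4$. Exactly two entries are even, so $L$ is not a power of $2$ and $\kappa/L\ge(2\mu-7)/3$. Thus $\mu=4$ and $L\in\{6,10,12\}$. The values $L=10,12$ give $\kappa\ge6$. For $L=6$ we get $(2,2,3,3)$, with $(\delta,\kappa)=(1,2)$, and the exceptional core $(2,3,3,6)$.
\end{proof}

\subsection{The defect of a Pinkham--Demazure divisor}

For a divisor $F$ of degree $d\in[0,2g-2]$ put
\[
\lambda(F)=\Fl{d/2}+1-h^0(F),\qquad d^*=\min\{d,2g-2-d\}.
\]
Clifford's theorem gives $\lambda(F)\ge0$, and Riemann--Roch gives $\lambda(K_C-F)=\lambda(F)$. The degrees of the $D_n$ depend only on $\Gamma$, and we define
\begin{equation}\label{eq:P}
P(\Gamma)=\sum_{n\ge0}\phi(\deg D_n),\qquad
\phi(d)=\begin{cases}g-1-d&(d<0),\\ \max\{0,g-\Ce{d/2}\}&(d\ge0).\end{cases}
\end{equation}

\begin{defn}
A \emph{datum} consists of a curve $C$ of genus $g$, classes $A\in\Pic^\delta(C)$ and $\tau_i\in\Pic^0(C)$, and disjoint reduced divisors $B_i$ such that
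\[
B_i\sim w_iA-\alpha_i\tau_i\qquad(i\in S).
\]
Let $\Omega=\prod_{i\in S}\{0,\dots,\alpha_i-1\}$, and put $\tau(r)=\sum r_i\tau_i$ for $r\in\Omega$. The \emph{defect} of the datum is
\[
\Lambda=\frac1\alpha\sum_{r\in\Omega}f(\tau(r)),\qquad\text{where}\quad f(\eta)=\sum_{k=0}^\kappa\lambda(kA+\eta).
\]
\end{defn}

\begin{prop}\label{p:data}
A Pinkham--Demazure divisor $D$ defines a datum by $A=\alpha D$ and $\tau_i=e_iD-B_i/\alpha_i$, and every datum arises in this way. The geometric genus of $R(C,D)$ is $P(\Gamma)-\alpha\Lambda$. Hence $p_g(\Gamma)=P(\Gamma)-\alpha\Lambda(\Gamma)$, where $\Lambda(\Gamma)$ is the least defect of a datum.
\end{prop}

\begin{proof}
The divisors $A$ and $\tau_i$ are integral and have the required degrees and relations. Every integer is uniquely $n=k\alpha+\sum r_ie_i$ with $k\in\Z$ and $r\in\Omega$. Then $nD=kA+\tau(r)+\sum(r_i/\alpha_i)B_i$, so
\begin{equation}\label{eq:Dn}
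D_n=kA+\tau(r).
\end{equation}
The difference $\phi(\deg D_n)-h^1(D_n)$ is $\lambda(D_n)$ for $0\le k\le\kappa$ and is zero otherwise. Since $k\ge0$ implies $n\ge0$, the formula for $p_g$ follows.

Conversely, given a datum, choose divisors in the classes and put $u_i=\tau_i+B_i/\alpha_i$. From $\alpha_iu_i\sim w_iA$ we get $\alpha u_i\sim e_iA$, and $e_ju_i\sim(e_ie_j/\alpha)A\sim e_iu_j$ for $i\ne j$. Write $1=k\alpha+\sum r_ie_i$ and set $D=kA+\sum r_iu_i$. Then $r_i\equiv-\beta_i\pmod{\alpha_i}$, $\alpha D\sim A$ and $e_iD\sim u_i$, as required. The last assertion follows from Theorem \ref{t:known} (2).
\end{proof}

In constructing data we use Bertini's theorem without comment: a free linear system has reduced members avoiding any given finite set.

\subsection{Special divisors and double covers}

If $|F|$ has degree $d$ and dimension $s$ and defines a birational map, Castelnuovo's bound \cite[III.2]{ACGH} reads $g\le\sum_{j\ge1}\max\{0,d-1-j(s-1)\}$. For $3s\ge d+2$ the right side is less than $d$. This gives the classical implication (cf.\ \cite[\S5]{Be})
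\begin{equation}\label{eq:Cast}
|F|\text{ birational and }d\le g-1\quad\Longrightarrow\quad 3s\le d+1.
\end{equation}

Let $\pi\colon C\to C'$ be a double cover of a curve of genus $\gamma$, with involution $\sigma$, and put $e=g+1-2\gamma$. We use the standard description of divisor classes on hyperelliptic curves (cf.\ \cite[Ch.\ IIIa]{Mum}), extended to this setting. Write $F\equiv F'$ if the class of $F-F'$ lies in $\pi^*\Pic(C')$. Call an effective divisor \emph{simple} if it contains no fibre of $\pi$.

The group $\cD=\Di(C)/\pi^*\Di(C')$ is the direct sum of one copy of $\Z$ for each unramified fibre and one copy of $\Z/2$ for each ramification point. Each $z\in\cD$ has a unique simple representative. Its degree $\|z\|$ is the sum of the absolute values of the coordinates of $z$. The \emph{height} of $F$ is
\[
\Ht F=\min\{\|z\|\mid z\in\cD,\ z\equiv F\}.
\]
It is subadditive, satisfies $\Ht{-F}=\Ht F$, and has the parity of $\deg F$.

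\begin{lem}\label{l:height}
\begin{enumerate}
\item If $0\ne z\in\cD$ and $z\equiv0$, then $\|z\|\ge2e$. Hence $\Ht z=\|z\|$ whenever $\|z\|\le e$.
\item If $B$ is effective, $Z$ is simple, $B\equiv Z$ and $\deg B+\deg Z<2e$, then $Z\le B$.
\item If $d=\deg F\in[0,2g-2]$, then
\[
\lambda(F)\ge\min\bigl\{\Fl{\Ht F/2},\ \Fl{d^*/2}+1,\ g/2-2\gamma\bigr\}.
\]
If $\gamma=0$, then $\lambda(F)$ equals the minimum of the first two terms.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\pi_*\cO_C=\cO_{C'}\oplus\mathcal L^{-1}$ with $\deg\mathcal L=e$. So for $\deg G<e$ every member of $|\pi^*G|$ is a sum of fibres. This proves (1), and (2) follows by applying (1) to $B-Z$.

(3) Since $K_C\equiv0$, we may assume $d\le g-1$. Put $s=\Ht F$. If $s>d$, then $h^0(F)=0$ and the claim is clear. Otherwise write $F\sim Z+\pi^*G$ with $Z$ simple of degree $s$. As $Z$ contains no fibre, $\cO(G)$ is a subbundle of $\pi_*\cO(F)$, and we have
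\begin{equation}\label{eq:seq}
0\to\cO(G)\to\pi_*\cO(F)\to M\to0,\qquad \deg G=\frac{d-s}2,\quad\deg M=\frac{d+s}2-e.
\end{equation}
If $\deg M<0$, then $h^0(F)=h^0(G)\le(d-s)/2+1$, that is, $\lambda(F)\ge\Fl{s/2}$. For $\gamma=0$ this case always occurs, with equality. If $\deg M\ge0$, then $h^0(F)\le d-e+2$, so $\lambda(F)\ge g/2-2\gamma$.
\end{proof}

On a hyperelliptic curve, these notions always refer to the double cover of $\mathbb P^1$. In that case a class of degree zero which is $\equiv0$ is zero.

\section{Brieskorn complete intersection singularities}\label{s:BCI}

\subsection{The defect of a BCI}

Let $\Lambda_B$ be the defect of the datum of $\V$. Put $\Sigma=(m-2)L^2-\sum w_i^2$; then $\Sigma<(\mu-2)L^2$. The first assertion below is contained in \cite[Proposition 3.8]{Ok}.

\begin{prop}\label{p:LB}
The datum of $\V$ has $\tau_i=0$ for all $i$, and
\begin{equation}\label{eq:h1B}
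\sum_{k\ge0}h^1(kA)=\frac\delta{24}\bigl(3(\kappa+1)^2+\Sigma-1\bigr).
\end{equation}
With $\epsilon\in\{0,1\}$ the parity of $\delta$, we have
\begin{equation}\label{eq:LB}
\Lambda_B=\kappa+1-\frac{\epsilon\kappa}4+\frac\delta{24}(3\kappa^2-\Sigma-2).
\end{equation}
This vanishes exactly for the cores in the first four rows of Table \ref{tab:A}.
\end{prop}

\begin{proof}
The divisor $\tau_i=D_{e_i}$ has degree zero and has the section $x_i$, so its class is zero. A monomial has degree divisible by $\alpha$ exactly when it is a monomial in the $x_i^{\alpha_i}$. Hence
\begin{equation}\label{eq:Hilb}
\sum_{k\ge0}h^0(kA)z^k=\frac{(1-z^L)^{m-2}}{\prod_i(1-z^{w_i})}.
\end{equation}
Substitute $z=\exp(-u)$ and take constant terms at $u=0$. The right side gives $\delta(\kappa^2/8+\Sigma/24)$. By Riemann--Roch the left side gives $-\delta/12+(1-g)/2+\sum h^1(kA)$. This proves \eqref{eq:h1B}. Subtracting it from $\sum_{k=0}^\kappa(g-\Ce{k\delta/2})$ gives \eqref{eq:LB}, which vanishes for the listed cores.

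Conversely, suppose $\Lambda_B=0$, and let $j$ be the number of entries equal to $L$. By \eqref{eq:Hilb}, $j=h^0(A)=\Fl{\delta/2}+1$. If $j=1$, then $\delta=1$ and $h^0(2A)=2$, so some $w_i$ is $2$. Since $\prod b_i=L^2$, the core is $(2,r,2r)$, and $r$ is odd.

If $j\ge2$, then $\delta=L^{j-2}\prod_{b_i<L}b_i\in\{2j-2,2j-1\}$. For $j=2$ the core is $(2,2r,2r)$ or $(3,3r,3r)$; in the second case $h^0(2A)=4$ forces $r=2$. For $j=3$ the core is $(4,4,4)$ or $(5,5,5)$. For $j\ge4$ the only solution is $j=5$, $L=2$.
\end{proof}

\subsection{Comparison with cyclic covers}

The next lemma says that a sufficiently unbalanced direct image gives a larger geometric genus than the BCI.

\begin{lem}\label{l:var}
Consider a datum with a cyclic cover $\pi\colon C\to C'$ of prime degree $p$ such that $\omega A\sim\pi^*A'$, where $\omega\in\{1,p\}$. Suppose that $\pi_*\cO(kA+\tau(r))$ is a direct sum of $p$ line bundles for $0\le k<\omega$ and $r\in\Omega$. Let $\mathcal V$ be the mean, over these $(k,r)$, of the variance of the $p$ degrees. If
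\[
12p^2\,\mathcal V>\delta^2(\Sigma+2\omega^2),
\]
then $\Lambda<\Lambda_B$.
\end{lem}

\begin{proof}
Put $\Delta=\deg A'=\omega\delta/p$. For a summand $M$ put $y=-\chi(M)$. There is a nonzero map $\pi^*M\to\cO(kA+\tau(r))$, so $\deg M<\Delta$ and $y\ge-\Delta$. Therefore
\[
\sum_{j\ge0}h^1(M(jA'))\ge\sum_{j\ge0}\max\{0,y-j\Delta\}\ge\frac{(y+\Delta/2)^2-\Delta^2/4}{2\Delta}.
\]
Indeed, the middle term is the linear interpolation of the convex right side at $y=-\Delta,0,\Delta,\dots$.

For fixed $(k,r)$ the mean of $y$ is $(g-1-k\delta)/p$. Hence over all summands $y+\Delta/2$ has mean $\delta(\kappa+1)/(2p)$ and variance $\mathcal V+\delta^2(\omega^2-1)/(12p^2)$. There are $\omega p$ summands for each $r$, so
\[
\frac1\alpha\sum_{r\in\Omega}\sum_{k\ge0}h^1(kA+\tau(r))\ge\frac\delta{24}\bigl(3(\kappa+1)^2-2\omega^2-1\bigr)+\frac{p^2\mathcal V}{2\delta}.
\]
By hypothesis this exceeds \eqref{eq:h1B}.
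\end{proof}

\begin{prop}\label{p:cyclic}
If $L$ is odd, $\mu\ge4$, and the core is not $(3,3,3,3)$, then $\Lambda(\Gamma)<\Lambda_B$.
\end{prop}

\begin{proof}
\emph{The case $\mu=4$.} Put $u=\min\{\hg,2g-3\}$. By Lemma \ref{l:arith} (2), $u=\hg$ except for the core $(3,3,5,5)$, where $g=8$, $u=13$, $\delta=1$ and $\Sigma=382$. Since $2g-2\le2\hg-4$, we have $u\ge g+1$.

Let $C$ be hyperelliptic, and let $U$ be a sum of $2g+2-u\ge5$ distinct Weierstrass points. The sum $U'$ of the other $u$ Weierstrass points satisfies $U'\equiv U$. Both have odd degree at most $\hg$, so the class of degree $\hg$ which is $\equiv U$ is free.

Let $S_0$ consist of the $i\in S$ with $b_i>1$ or $\alpha_i$ even; it has at most five elements. Choose distinct points $W_i\in U$ for $i\in S_0$, and a point $W\in U$, with $W=W_i$ if $\alpha_i$ is even. Put
\[
A=\delta W,\qquad \tau_i=W_i-W\ \ (i\in S_0),\qquad\tau_i=U-(\deg U)W\ \ (i\in S\setminus S_0).
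\]
Then $2\tau_i=0$ and $\alpha_i\tau_i=\tau_i$. For $i\in S_0$ take for $B_i$ the sum of $W_i$ and general fibres. For the other $i$ we have $\hg_i=\hg$, and we take a general member of the free system above. This is a datum.

Each $kA+\tau(r)$ is $\equiv Z$ for a reduced divisor $Z\le U$. The coefficient in $Z$ of a given point is the sum modulo $2$ of some of the variables $k\in\{0,1\}$ and $r_i$. These are independent, and each is odd with probability at most $1/2$, so the same is true of such a sum. Thus $\E\deg Z\le g+1-u/2$.

The sequence \eqref{eq:seq} for $Z$ is split by the involution, and the two degrees differ by $g+1-\deg Z$. Hence $\mathcal V\ge u^2/16$. Lemma \ref{l:var} with $p=\omega=2$ applies once $3u^2>\delta^2(\Sigma+8)$. For $u=\delta L$ this follows from $\Sigma<2L^2$, and for $(3,3,5,5)$ it reads $507>390$.

\emph{The case $\mu\ge5$.} Let $p$ be the least prime factor of $L$. Put $(v,\omega)=(0,1)$ if $p\mid\delta$, and $(v,\omega)=(2p-2,p)$ otherwise. In the second case $L$ has another prime factor, so $\omega/L\le1/p$ in both cases. The number $\delta L^2$ has at least five prime factors counted with multiplicity, so $\hg\ge p^3$.

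Choose $0\le\gamma\le(p-3)/2$ congruent to $g$ modulo $(p-1)/2$. Define the integer $q$ and the number $\theta$ by
\[
2g-2=p(2\gamma-2)+(p-1)q,\qquad\theta=(p-1)(q-2v)/\hg.
\]
Then
\[
\theta\ge\mu-2-\sum_{b_i>1}\frac1{b_i}-\frac{p(p-5)+2v(p-1)}{\hg}.
\]
Every entry of the core is at least $p$, and if $p=3\nmid\delta$, all but two are at least $5$. Together with $\hg\ge p^3$ this gives
\[
\theta\ge\tfrac23\mu-2\ \ (p=3),\qquad\theta\ge\tfrac45\mu-2-\tfrac{64}{125}\ \ (p=5),\qquad\theta\ge\tfrac67\mu-\tfrac52\ \ (p\ge7).
\]
In particular $q>2v$. We also get
\begin{equation}\label{eq:theta}
\frac{p+1}{p-1}\,\theta^2\ge\mu-2+\frac2{p^2}.
\end{equation}
Indeed, for $\mu=5$ the three bounds make the left side larger than $3.5$, $3.3$ and $3.1$ respectively, and their squares increase by more than $1$ when $\mu$ increases by $1$.

Choose $m_1,\dots,m_q\in\{1,\dots,p-1\}$ with $p\mid\sum m_j$ and $m_j=1$ for $j>v$. This is possible because $p\mid q$ when $v=0$. Let $\pi\colon C\to C'$ be a cyclic cover of degree $p$ of a curve of genus $\gamma$, whose branch divisor has multiplicities $m_1,\dots,m_q$. Then $C$ has genus $g$. Let $P_1,\dots,P_q$ be the ramification points.

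At most two of the $\hg_i$ are prime to $p$, and none is if $p\mid\delta$. So we can form disjoint reduced divisors $B_i$ from general fibres and the points $P_1,\dots,P_v$. The required degree of $Q$ is $\deg D_1+\sum_{i\in S}\hg_i$, a multiple of $\delta$ by \eqref{eq:Dn}. Take for $Q$ a pull-back if $p\mid\delta$, and a multiple of $P_1$ otherwise.

In the resulting datum $\omega A$ is a pull-back, and each $F=kA+\tau(r)$ is a pull-back plus $\sum n_jP_j$ with $n_j=0$ for $j>v$. The eigensheaves of $\pi_*\cO(F)$ have degrees
\[
\frac{\deg F}p-\sum_{j=1}^q\Bigl\{\frac{n_j+lm_j}p\Bigr\}\qquad(l\in\Z/p),
\]
where the braces denote fractional parts. As a function of $l$, each term of the sum has variance $(p^2-1)/(12p^2)$, and the last $q-v$ terms coincide. The triangle inequality for standard deviations and \eqref{eq:theta} give
\[
12p^2\mathcal V\ge(p^2-1)(q-2v)^2=\frac{p+1}{p-1}\theta^2\delta^2L^2>\delta^2(\Sigma+2\omega^2).
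\]
So Lemma \ref{l:var} applies.
\end{proof}

\section{The maximal geometric genus}\label{s:max}

We begin with a construction which extends \cite[Example 2.8]{Ok}.

\begin{prop}\label{p:constr}
If $t\le g+1$, every hyperelliptic curve of genus $g$ carries a datum with $\Lambda=\Lambda_H$.
\end{prop}

\begin{proof}
Take distinct Weierstrass points $W_1,\dots,W_t$. Let $W=W_t$, or any Weierstrass point if $t=0$. Put $A=\delta W$, $\tau_i=W_i-W$ for $i\le t$, and $\tau_i=0$ otherwise. Since $\alpha_i$ is odd for $i<t$, we may take $B_i$ to be $W_i$ plus general fibres for $i\le t$. For the other $i\in S$, the number $\hg_i$ is even or at least $2g$, so $|\hg_iW|$ is free.

If $t=0$, each $kA$ has height at most $1$. If $t\ge1$, then $kA+\tau(r)$ is $\equiv$ to a sum of $Y_k\le t$ distinct Weierstrass points. Now apply Lemma \ref{l:height} (1) and (3).
\end{proof}

Thus $\Lambda(\Gamma)=0$ for $t\le1$. In the next three subsections we assume $t\ge2$, so that $\delta$ is odd and $\kappa=2N$.

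\subsection{Non-hyperelliptic central curves}

\begin{prop}\label{p:nonhyp}
Consider a datum on a non-hyperelliptic curve. If the core is exceptional, then $\Lambda\ge\nu$. If the core is not exceptional and $t\in\{2,3\}$, then $\Lambda>\Lambda_H$.
\end{prop}

\begin{proof}
Suppose $\lambda(F)=0$ and $2\le d=\deg F\le g-1$. By the equality case of Clifford's theorem, $d=2s+1$ with $s=\dim|F|$, and $|F|$ is free. If $s\ge2$, the associated map has odd degree at most $d/s<3$, so it is birational. Then \eqref{eq:Cast} gives $s=2$. Since $g\ge6$, the curve is a smooth plane quintic, which has no pencil of degree three.

So $\lambda$ can vanish only for $d^*\in\{0,1,3\}$ or, on a smooth plane quintic, only for $d^*\in\{0,1,5\}$. Counting the other values of $k$, we obtain
\[
\Lambda\ge\begin{cases}
\max\{N-1,2N-5\}&(\delta=1),\\
2N-3&(\delta=3),\\
2N-1&(\delta\ge5,\ (\delta,\kappa)\ne(5,2)).
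\end{cases}
\]
Together with $\Lambda\ge0$, this gives $\Lambda\ge\nu$ for the exceptional cores. For the others, Lemma \ref{l:arith} (4), (5) give $\Lambda\ge(N+1)/2$ if $t=2$, and $\Lambda\ge N+1$ if $t=3$. (The pair $(\delta,\kappa)=(1,2)$ has $g=2$ and does not occur here.) We conclude by \eqref{eq:LH}.
\end{proof}

\subsection{Hyperelliptic central curves}

Fix a datum on a hyperelliptic curve. By Lemma \ref{l:height}, $\lambda(F)=0$ if and only if $\Ht F\le1$. We say that the datum has \emph{type I} if $A\equiv W$ for a Weierstrass point $W$. In that case $kA+\eta\equiv\eta$ for even $k$ and $kA+\eta\equiv W+\eta$ for odd $k$, so
\begin{equation}\label{eq:I}
f(0)=0,\qquad f(\eta)\ge N+1\ \text{ if }\eta\ne0,\qquad f(\eta)\ge2N+1\ \text{ if }\Ht{W+\eta}\ge3.
\end{equation}

\begin{lem}\label{l:types}
If the datum is not of type I, then $f\ge N$ on $\Pic^0(C)$. If moreover $N\ge2$, $g\ge4$ and $f(\eta_0)=N$, then one of the following holds.
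\begin{itemize}
\item Type II: $2A\equiv0$, $\Ht A=3$ and $\eta_0=0$.
\item Type III: $N=2$, $A\equiv P$ for a point $P\ne\sigma P$, and $\eta_0\equiv-2P$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\eta$, and call $k\in[0,2N]$ sharp if $\Ht{kA+\eta}\le1$. Suppose $\Ht A\ge3$. Then no two consecutive $k$ are sharp, so $f(\eta)\ge N$. In the case of equality all even $k$ are sharp, whence $\eta=0$ and $2A\equiv0$, and $\lambda(kA)=1$ for odd $k$. If $g\ge4$, some odd $k$ has $(k\delta)^*\ge3$, and therefore $\Ht A=3$.

Suppose $A\equiv P\ne\sigma P$. If no even $k$ is sharp, then $f(\eta)\ge N+1$. Otherwise $\eta\equiv-k_0P$ for an even $k_0\in[0,2N]$, and by Lemma \ref{l:height} (1) the sharp $k$ are those with $|k-k_0|\le1$. If $k_0\in\{0,2N\}$, then $f(\eta)\ge2N-1$. If not, then $N\ge2$ and $f(\eta)\ge2N-2$. The lemma follows.
\end{proof}

We regard $\Omega$ as a box of cells, where the cell $r$ has class $\tau(r)$ and value $f(\tau(r))$. Then $\Lambda$ is the mean value. Pairing consecutive cells in direction $i$ shows that
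\begin{equation}\label{eq:pair}
\Lambda\ge\rho_i\min_\eta\bigl(f(\eta)+f(\eta+\tau_i)\bigr).
\end{equation}
Note that $1/3\le\rho_i\le1/2$ for $i\in S$.

\begin{prop}\label{p:weak}
If $t=2$, then $\Lambda\ge\Lambda_H$, with strict inequality if all $\tau_i$ vanish. If $t\ge3$, then $\Lambda\ge(N+1)/2$.
\end{prop}

\begin{proof}
If the datum is not of type I, then $\Lambda\ge N\ge(N+1)/2$, which suffices. Assume type I. For $i\le t$ we have $B_i\equiv W-\alpha_i\tau_i$ and $\deg B_i<2g$. By Lemma \ref{l:height} (2), two of these disjoint divisors cannot be $\equiv$ to the same point. In particular, $\alpha_i\tau_i=0$ for at most one $i\le t$. So some $\tau_i$ with $i\le t$ is nonzero, and \eqref{eq:I} and \eqref{eq:pair} give $\Lambda\ge(N+1)\rho_1$. This settles $t=2$.

For $t\ge3$, choose $i<j\le t$ with $\alpha_i\tau_i\ne0$ and $\alpha_j\tau_j\ne0$. If one of $\tau_i,\tau_j$ has order at least $3$, then at most half of the cells have class zero, because $\Ce{n/3}\le n/2$ for $n\ge2$. If they are distinct and of order $2$, the proportion is at most $(1-\rho_i)(1-\rho_j)<1/2$. In both cases \eqref{eq:I} gives the claim.

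Otherwise $\tau_i=\tau_j=\tau$ has order $2$. Then $B_i\equiv B_j\equiv W+\tau$, so $\Ht{W+\tau}\ge3$. Now \eqref{eq:I} and \eqref{eq:pair} give $\Lambda\ge(2N+1)/3\ge(N+1)/2$.
\end{proof}

\begin{prop}\label{p:three}
Suppose $t=3$, $N\ge2$, $g\ge6$, and the core is not $(3,3,5,5)$. Then $\Lambda\ge\Lambda_H$, with strict inequality if all $\tau_i$ vanish.
\end{prop}

\begin{proof}
If $f\ge N+1$ everywhere, then $\Lambda>\Lambda_H$. So we may assume that the datum has type I, II or III. Then $f\ge N+1$ except at a single class $\eta_0$, where $f$ is $0$ in type I and $N$ in the other types.

By Lemmas \ref{l:arith} (3) and \ref{l:height} (2), each of $B_1,B_2,B_3$ contains every simple divisor of degree at most $3$ to which it is $\equiv$. If $\tau_i=0$, then $B_i\equiv A$ in types I and II, and $B_i\equiv w_iP$ with $w_i<\kappa=4$ in type III. Since the $B_i$ are disjoint, at most one of $\tau_1,\tau_2,\tau_3$ is zero. It remains to prove $\Lambda\ge\Lambda_H$.

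Put $\Phi(x,y)=(N+1)(x+y)-xy$. This function increases in both variables on $[0,\frac12]^2$, and $\Lambda_H=\Phi(\rho_1,\rho_2)$.

\emph{Case 1: there are $i<j\le3$ with $\tau_i,\tau_j\ne0$ and $\tau_i\ne\pm\tau_j$.} A $2\times2$ block of cells in directions $i,j$ has four distinct classes. We claim that its total value is at least $4N+3$. This is clear except in type I when the classes are $0,u,u',u+u'$. By \eqref{eq:I}, the claim could then fail only if
\[
u=P_1-W,\qquad u'=P_2-W,\qquad u+u'=P_3-W
\]
with points $P_1,P_2,P_3\ne W$. But then $P_1+P_2$ and $P_3+W$ are distinct linearly equivalent divisors. So they are fibres, and $P_3=W$, a contradiction.

Two adjacent cells in direction $i$ or $j$ have total value at least $N+1$. Tile each $\alpha_i\times\alpha_j$ slice of $\Omega$ by $\Fl{\alpha_i/2}\Fl{\alpha_j/2}$ blocks, by adjacent pairs along the remaining edges, and by at most one single cell. This gives
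\[
\Lambda\ge(4N+3)\rho_i\rho_j+(N+1)(\rho_i+\rho_j-4\rho_i\rho_j)=\Phi(\rho_i,\rho_j)\ge\Lambda_H.
\]

\emph{Case 2: $\tau_1,\tau_2,\tau_3\in\{0,\pm\tau\}$ for some $\tau\ne0$.} Choose $i<j\le3$ with $\tau_i,\tau_j\ne0$. If $f(\eta_0)+f(\eta_0\pm\tau)\ge2N+2$ for both signs, then \eqref{eq:pair} gives $\Lambda\ge(2N+2)\rho_j\ge\Lambda_H$. Assume that this condition fails.

In types I and II it follows that $\Ht\tau=2$ and $\Ht{A+\tau}\le3$. Indeed, if $\Ht\tau\ge4$, the term $k=2$ of $f(\pm\tau)$ is at least $2$. Then $f(\pm\tau)\ge2N+2$ in type I, and $f(\pm\tau)\ge N+2$ in type II. Also, $\Ht{A+\tau}\ge3$ in type II would give $f(\pm\tau)\ge2N+1\ge N+2$.

In type III it follows that $\tau\equiv\pm2P$. Otherwise the three even $k$ contribute to $f(\eta_0\pm\tau)$, and so does an odd $k$. For if $\tau-P\equiv P_1$ and $\tau+P\equiv P_2$ with points $P_1,P_2$, then $2P+P_1=P_2$ in $\cD$, so $P_1=\sigma P$ and $\tau=0$. Hence we would have $f(\eta_0\pm\tau)\ge4=N+2$.

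If $2\tau=0$, the type is I or II, and each of $B_1,B_2,B_3$ is $\equiv A$ or $\equiv A+\tau$. Both classes have height $1$ or $3$, so two of the three divisors meet, which is impossible.

Thus $\tau\equiv Z$ for a simple divisor $Z$ of degree $2$ containing a non-Weierstrass point. By Lemma \ref{l:height} (1), $\tau$ has order at least $g+1\ge7$, and in type I we have $\Ht{W\pm2\tau}\ge3$. So in all three types
\[
f(\eta_0)+f(\eta_0\pm2\tau)\ge2N+1.
\]

If $\alpha_i$ or $\alpha_j$ is at least $4$, cut the rows in that direction into pieces of lengths $n\in[4,7]$. A piece contains the class $\eta_0$ at most once, and if it does, it also contains one of $\eta_0\pm2\tau$. So its total value is at least $n(N+1)-1$, and $\Lambda\ge N+3/4>\Lambda_H$.

Otherwise $\{\alpha_i,\alpha_j\}=\{2,3\}$. Each slice then has classes $\eta+n\tau$ with $n=0,1,1,2,2,3$. If $\eta_0$ occurs, it occurs at most twice, and one of $\eta_0\pm2\tau$ occurs too. So the total value is at least $(2N+1)+3(N+1)=6\Phi(\frac13,\frac12)\ge6\Lambda_H$.
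\end{proof}

\subsection{Central curves of large genus}

\begin{prop}\label{p:large}
There is an absolute constant $c$ such that every datum satisfies $\Lambda\ge\Lambda_H$ if $t\ge4$ and $g\ge ct$.
\end{prop}

\begin{proof}
All constants implied by $O(t)$ are absolute, and $c$ is chosen large compared with them. Since $t\ge4$, $L$ is odd and $\mu\ge4$. Lemma \ref{l:arith} (2) gives $w_i\le L\le\kappa$ and $\hg_i\le\frac{45}{46}(2g-2)$, so $S=\{1,\dots,t\}$. Also $\kappa\ge2\mu-6$. Thus only finitely many cores have $\kappa$ below a given bound, and $\kappa$ is as large as we wish when $c$ is large.

Consider a datum with $\Lambda\le\Lambda_H$. Let $I=\Z\cap[\kappa/4,\kappa/2]$. Since $\Lambda_H\le(\kappa+1)t/2$, the mean of $\lambda(kA+\tau(r))$ over $I\times\Omega$ is $O(t)$.

\emph{Step 1: $C$ is a double cover.} Some divisor $F$ of degree $d\in[(g-1)/2,g-1]$ has $s=\dim|F|=d/2-O(t)$, so $3s>d+1$. The associated map is not birational by \eqref{eq:Cast}, and its degree is at most $d/s<3$. So it induces a double cover $\pi\colon C\to C'$. The curve $C'$ has a linear system of dimension $s$ and degree at most $d/2<2s$. This system is nonspecial by Clifford's theorem, so $C'$ has genus $\gamma\le d/2-s=O(t)$.

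By Lemma \ref{l:height} (3), the subadditive function $\psi(F)=\min\{\Ht F,g/2\}$ is at most $2\lambda(F)+1$ on $I\times\Omega$. Its mean there is therefore $O(t)$.

\emph{Step 2: lifting to $\cD$.} For $1\le j\le\alpha_i/2$, at least half of $I\times\Omega$ stays inside when $r_i$ is increased by $j$. Averaging the triangle inequality gives $\psi(j\tau_i)=O(t)$, hence $\Ht{j\tau_i}=O(t)$. By subadditivity this holds for $0\le j\le\alpha_i$. Shifting $k$ in the same way gives $\Ht{jA}=O(t)$ for $0\le j\le\kappa$.

Let $\tilde A,\tilde\tau_i\in\cD$ be representatives of least norm. We have $2e=2g-O(t)$. By Lemma \ref{l:height} (1) and induction on $j$, the elements $j\tilde A$ and $j\tilde\tau_i$ are the representatives of least norm of the above multiples. The element $w_i\tilde A-\alpha_i\tilde\tau_i-B_i$ is $\equiv0$ and has norm at most $\hg_i+O(t)<2e$. Hence
\begin{equation}\label{eq:lift}
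B_i=w_i\tilde A-\alpha_i\tilde\tau_i\ \text{ in }\cD,\qquad\|B_i\|=O(t).
\end{equation}

An unramified fibre meets at most two of the $B_i$. By \eqref{eq:lift}, the corresponding coordinate of $\tilde A$ is divisible by at least $t-2$ of the pairwise coprime $\alpha_i$. If it were nonzero, we would have $\kappa2^{t-2}\le\|\kappa\tilde A\|=O(t)$, which is false for large $\kappa$. So all $\Z$-coordinates of $\tilde A$ vanish. Those of $B_i$ lie in $\{0,\pm1\}$ and are then divisible by $\alpha_i$, so they vanish, and so do those of $\tilde\tau_i$.

We may therefore regard $\tilde A$, $\tilde\tau_i$ and $B_i$ as sets of ramification points, added modulo $2$. The sets $\tilde A$ and $B_i$ have odd size, and the $B_i$ are disjoint. If $\alpha_i$ is odd, in particular if $i<t$, then $\tilde\tau_i=\tilde A+B_i$.

\emph{Step 3: the lifts compute the heights.} Suppose $\sum_{i<t}\|B_i\|>g/8$. Choose $J\subset\{1,\dots,t-1\}$ with $g/8<\sum_{i\in J}\|B_i\|\le g/4$. Take $r\in\Omega$ at random, and obtain $r'$ by choosing the coordinates in $J$ again, independently. The representative $\sum_{i\in J}(r_i-r_i')(\tilde A+B_i)$ of $\tau(r)-\tau(r')$ has norm at most $g/4+O(t)$, so this norm equals $\psi(\tau(r)-\tau(r'))$. Each $r_i-r_i'$ with $i\in J$ is odd with probability at least $4/9$. Hence the mean of this norm is at least $g/18-O(t)$. By Step 1 the mean is $O(t)$, a contradiction.

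So $z=k\tilde A+\sum r_i\tilde\tau_i$ always has norm at most $g/8+O(t)$, and Lemma \ref{l:height} gives
\[
\lambda(kA+\tau(r))\ge\min\bigl\{\Fl{\|z\|/2},\ \Fl{(k\delta)^*/2}+1\bigr\}\qquad(0\le k\le\kappa).
\]
Both $\|z\|$ and $Y_k$ have the parity of $k$. It now suffices to show, for fixed $k$ and each $n$ of that parity, that
\begin{equation}\label{eq:dom}
\Pr(\|z\|\le n)\le\Pr(Y_k\le n)=\Pr(Y\le n).
\end{equation}

\emph{Step 4: proof of \eqref{eq:dom}.} If $\alpha_t$ is even, then $\tilde A=B_t$ by \eqref{eq:lift}. Choose a point in each set $B_i$ with $i<t$. Given $r_t$, the coordinates of $z$ at these points are independent, and the $i$-th is $1$ with probability $\rho_i$ or $1-\rho_i\ge\rho_i$. This gives \eqref{eq:dom}.

Suppose all $\alpha_i$ are odd. Partition the ramification points into $t$ parts, the $i$-th containing $B_i$, and add the coordinates in each part. This map to $(\Z/2)^t$ does not increase the weight. It sends $z$ to $\bar r+(k+\sum r_i)\xi$, where $\bar r$ is $r$ modulo $2$ and $\xi$, the image of $\tilde A$, has odd weight. Let $\mathcal Y$ be the set of vectors whose weight is at most $n$ and has the parity of $k$. Separating the two parities of $k+\sum r_i$, we get
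\[
\Pr(\|z\|\le n)\le\Pr(\bar r\in\mathcal Y)+\Pr(\bar r+\xi\in\mathcal Y).
\]
For $\xi=(0,\dots,0,1)$ the right side equals $\Pr(Y_k\le n)$.

If $\xi_i=1$ for some $i<t$, the coordinates $i$ and $t$ of $\bar r+\xi$ are $1$ with probabilities whose sum is at least $1-\rho_i+\rho_t\ge1$. Change both $\xi_i$ and $\xi_t$. This preserves the probability that exactly one of the two coordinates is $1$, and it moves mass from $(1,1)$ to $(0,0)$. So it does not decrease $\Pr(\bar r+\xi\in\mathcal Y)$. Repeating this leads to $\xi=(0,\dots,0,1)$, which proves \eqref{eq:dom}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{lem}\label{l:exc}
For every exceptional core, $\Lambda(\Gamma)=\min\{\Lambda_H,\nu\}$. Moreover $\Lambda_B=\nu$, except that $\Lambda_B=3$ for $(2,3,3,6)$.
\end{lem}

\begin{proof}
The values of $\Lambda_B$ follow from \eqref{eq:LB}. For $(2,3,3,6)$, take the pair $(C,A)$ of the BCI with exponents $(3,9,9)$. It has the same $\delta$ and $\kappa$, and $|A|$ is a free pencil. With $\tau_i=0$ and general $B_i\in|w_iA|$ it gives a datum of defect $1$. So $\nu$ is attained for all exceptional cores, and $\Lambda_H$ is attained by Proposition \ref{p:constr}.

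For the lower bound we may assume $t\ge2$. Non-hyperelliptic data have $\Lambda\ge\nu$ by Proposition \ref{p:nonhyp}. Hyperelliptic data have $\Lambda\ge\Lambda_H$ if $t=2$, or if $t=3$ and the core is $(3,7,21)$, by Propositions \ref{p:weak} and \ref{p:three}. In the remaining cases they have $\Lambda\ge(N+1)/2\ge\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
By Proposition \ref{p:data} we must show $\Lambda(\Gamma)=\min\{\Lambda_H,\nu\}$. By Lemma \ref{l:exc} we may assume that the core is not exceptional. Take $c\ge3$, so that (3) with $t\le3$ is covered by (1) and (2). Proposition \ref{p:constr} gives $\Lambda(\Gamma)\le\Lambda_H$.

The reverse inequality is trivial for $t\le1$. For $t=2$ it follows from Propositions \ref{p:nonhyp} and \ref{p:weak}. For $t=3$ it follows from Propositions \ref{p:nonhyp} and \ref{p:three}, since $N\ge2$ and $g\ge6$ by Lemma \ref{l:arith} (5). For $t\ge4$ it is Proposition \ref{p:large}.
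\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
We must decide when $\Lambda_B=\Lambda(\Gamma)$. This holds if $\Lambda_B=0$, which gives the first four rows of Table \ref{tab:A} by Proposition \ref{p:LB}. Assume $\Lambda_B>0$. Since $\Lambda(\Gamma)=0$ for $t\le1$, we may also assume $t\ge2$.

Suppose the core is not exceptional. If $L$ is odd and $\mu\ge4$, then $\Lambda_B>\Lambda(\Gamma)$ by Proposition \ref{p:cyclic}. Otherwise $t=2$ or $t=\mu=3$. The datum of $\V$ has all $\tau_i=0$. So Propositions \ref{p:nonhyp}, \ref{p:weak} and \ref{p:three} give $\Lambda_B>\Lambda_H=\Lambda(\Gamma)$, whether or not its curve is hyperelliptic.

Suppose the core is exceptional. By Lemma \ref{l:exc}, equality never holds for $(2,3,3,6)$, and for the other cores it holds exactly when $\Lambda_H\ge\nu$.
\begin{itemize}
\item For $(3,4,12)$ and $(3,9,9)$ we have $\Lambda_H\ge3\rho_1\ge1=\nu$.
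\item For $(3,5,15)$ and $(3,3,3,3)$ we have $\nu=(N+1)/2$. Thus $\Lambda_H<\nu$ for $t=2$ by \eqref{eq:LH}, and $\Lambda_H\ge\nu$ for $t\ge3$ by Propositions \ref{p:constr} and \ref{p:weak}.
\item For $(3,7,21)$ we need $t=3$ and $6(\rho_1+\rho_2)-\rho_1\rho_2\ge5$. Since $\alpha_1<\alpha_2$ are odd, this reads $3\alpha_1\alpha_2\ge11(\alpha_1+\alpha_2)+1$. As they are coprime, it means that $\alpha_1\ge7$, or $\alpha_1=5$ and $\alpha_2\ge17$.
\end{itemize}
This proves the classification.

Every core in Table \ref{tab:A} has an entry $b_i=L$. For this index $e_i=\alpha/\alpha_i\le\alpha$, so $M_X=Z_X$ by Theorem \ref{t:known} (3).
\end{proof}

\section{Examples}\label{s:ex}

By Proposition \ref{p:data}, $p_g(\Gamma)-p_g\V=\alpha(\Lambda_B-\Lambda(\Gamma))$.

\begin{ex}
For the exponents $(2,3,3,4)$ we have $\alpha=2$, $t=1$ and $\Lambda_B=1$. So the difference is $2$, in agreement with the values $10$ and $8$ in \cite[\S4]{Ok}.

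For $(6,10,45)$ we have $\alpha=3$, $t=0$ and $\Lambda_B=30$, so the difference is $90$. Thus the equality $p_g\V=p_g(\Gamma)$ stated at the end of \cite[Example 3.13]{Ok} holds for the singularity of hyperelliptic type with this graph, but not for the BCI.

For $(7,14,21)$ we have $\alpha=6$, $t=2$, $\Lambda_B=4$ and $\Lambda_H=1$. Here the three numbers $p_g\V=231$, $p_g(\Gamma)=249$ and $P(\Gamma)=255$ are all different.
\end{ex}

\begin{ex}\label{e:quintic}
The exponents $(5,10,15)$ have core $(5,5,5)$, with $\alpha=6$, $t=2$ and $\Lambda_H=2/3$. The BCI attains $p_g(\Gamma)=P(\Gamma)=70$. By Proposition \ref{p:weak} and Theorem \ref{t:known} (2), every normal singularity with this graph and a hyperelliptic central curve has $p_g\le66$.
\end{ex}

\begin{ex}\label{e:fail}
Take $\mu\ge5$ exponents equal to $3$, so that $\delta=3^{\mu-2}$ and $g=(\mu-3)\delta+1$. Add $g+1$ distinct primes $\ge5$ as further exponents. This changes neither the core nor $g$, and it gives $t=g+1$.

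Let $C$ be the curve $y^3=h(x)$ with $h$ square-free of degree $g+2$, and let $T$ be a fibre of $x$. Then $A=(\delta/3)T$, $\tau_i=0$ and general $B_i\in|3A|$ form a datum. Since $K_C\sim\kappa A$ and $h^0(jT)\ge j+1$, we have $\Lambda\le\frac16\sum_k(k\delta)^*$.

On the other hand, $Y$ is a sum of $g$ independent Bernoulli variables of mean at least $2/5$. So $\Fl{Y/2}\ge0.19g$ with probability tending to $1$ as $\mu\to\infty$. Hence $\Lambda_H\ge0.18\sum_k(k\delta)^*>\Lambda$ for large $\mu$, and the formula of Theorem \ref{t:B} fails for these graphs.
\end{ex}

\end{document}
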